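\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\kk}{\mathbb K}
\newcommand{\p}{\mathfrak p}
\newcommand{\cQ}{\mathcal Q}

\title[Regularity of Symbolic Powers of Co-Chordal Edge Ideals]{A Short Proof of the Regularity Formula for Symbolic Powers of Co-Chordal Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmed and Namiq proved that the edge ideal of a co-chordal graph $G$ with at least one edge satisfies
\[
\reg I(G)^{(s)}=2s\qquad(s\ge1)
\]
over any field. We prove this by a single elementary induction, using a clique tree and the exact sequence for multiplication by a variable. No local cohomology, simplicial topology or matching theory is needed. The idea is to let the minimal primes of $I(G)$ carry different exponents, required only to be unimodal along the tree. For every such choice, the intersection of the prime powers has regularity equal to the sum of the two largest exponents.
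\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=\kk[x_1,\ldots,x_n]$ is a polynomial ring over an arbitrary field $\kk$, with every variable of degree one. The Castelnuovo--Mumford regularity of a finitely generated graded $S$-module $M$ is
\[
\reg M=\sup\{j-i:\operatorname{Tor}_i^S(M,\kk)_j\ne0\},
\]
so that $\reg 0=-\infty$.

The function $s\mapsto\reg I^s$ of a homogeneous ideal $I$ is linear for large $s$ \cite{CHT,Kodiyalam}. For symbolic powers this can fail, even when $I$ is a monomial ideal \cite{DHNT}, and exact formulas usually depend on some combinatorial structure.

A much studied case is the edge ideal
\[
I(G)=(x_ix_j:\{i,j\}\in E(G))
\]
of a finite simple graph $G$ on $[n]$. The graph is \emph{co-chordal} if its complement $G^c$ is chordal. Fr\"oberg \cite{Froberg} showed that this is exactly the condition for $I(G)$ to have a linear resolution, and Herzog, Hibi, and Zheng \cite{HHZ} showed that it forces $\reg I(G)^s=2s$ for all $s\ge1$ when $G$ has an edge.

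The corresponding formula for symbolic powers was first obtained in special cases. Seyed Fakhari settled split graphs \cite{FakhariChordal} and the exponents $s\le4$ \cite{FakhariSmall}. Ficarra, Moradi, and R\"omer \cite{FMR} settled several families, among them the complements of block graphs and of proper interval graphs. The general statement is due to Ahmed and Namiq \cite[Theorem~1.1]{AN}, and the purpose of this paper is to give it a short proof.

\begin{theorem}[Ahmed--Namiq]\label{thm:main}
If $G$ is a finite simple co-chordal graph having an edge, then
\[
\reg I(G)^{(s)}=2s
\]
for all $s\ge1$ and over any field.
\end{theorem}

Two routes to this theorem are known. The proof in \cite{AN} passes from local cohomology to degree complexes by Takayama's formula, replaces these by nerves on a clique tree, extracts a set of leaves by a homological theorem on convex geometries, and ends with a weighted count. The second route combines \cite{HHZ} with Minh's conjecture that $\reg I(G)^{(s)}=\reg I(G)^s$ for every graph. That conjecture has recently been proved by Chen and Hu \cite{ChenHu}, by Chau, Roy, and Saha \cite{CRS}, and by Dupont Garc\'ia \cite{Dupont}. These proofs, which cover far more than Theorem~\ref{thm:main}, bound the regularity of $I(G)^{(s)}/I(G)^s$ using the Tutte--Berge formula or the Gallai--Edmonds decomposition, together with module filtrations or local cohomology.

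Our argument uses none of these results, and it also determines the regularity of a larger family of ideals. The minimal primes of $I(G)$ are the ideals $\p_Q=(x_i:i\notin Q)$, where $Q$ runs over the maximal cliques of $G^c$. These cliques are the nodes of a clique tree. Call a family of nonnegative integers $e_t$, indexed by the nodes of a tree, \emph{unimodal} if $\{t:e_t\ge k\}$ is connected or empty for every $k\ge1$.

\begin{theorem}\label{thm:unimodal}
Let $G$ be as in Theorem~\ref{thm:main}, and let $(e_Q)$ be a unimodal family of positive integers on a clique tree of $G^c$. Let $e'\ge e''$ be its two largest terms, counted with multiplicity. Then
\[
\reg\bigcap_Q\p_Q^{e_Q}=e'+e'',
\]
and this ideal has a minimal generator of degree $e'+e''$.
\end{theorem}

The proof runs as follows. We pick an edge $pq$ of the tree at the boundary of the set of nodes with largest exponent. If the clique at $q$ is contained in the clique at $p$, as may happen once variables have been deleted, then $q$ is redundant and we contract the edge. Otherwise some variable belongs to the clique at $q$ but not to the one at $p$. Setting it equal to zero gives an ideal of the same kind in fewer variables. Taking the colon by it keeps the exponents unimodal and lowers the sum of the two largest. The usual exact sequence then closes the induction.

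Several ingredients come from earlier work. The use of a clique tree for this problem, and the generator that gives the lower bound, are taken from \cite{AN}. Induction through the ideals $J:x$ and $(J,x)$ is a standard technique; see, for instance, \cite{DHS}. Intersections of powers of monomial primes with unequal exponents were studied by Francisco and Van Tuyl \cite{FVT} and, for the families of co-chordal graphs mentioned above, in \cite[Theorem~2.3]{FMR}. When $G$ is complete, Theorem~\ref{thm:unimodal} is the known formula for fat points supported at the coordinate points; compare \cite{CTV}. What is new here, to our knowledge, is the unimodality condition and the choice of a variable that preserves it.

Section~\ref{sec:symbolic} contains the standard facts we need and the lower bound. Section~\ref{sec:trees} contains the induction. Both theorems are deduced in Section~\ref{sec:proof}.

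\section{Symbolic powers}\label{sec:symbolic}

For any $Q\subseteq[n]$, put $\p_Q=(x_i:i\notin Q)$. We allow $\p_{[n]}=0$, and we set $\p_Q^0=S$ in all cases. For every integer $e\ge0$,
\begin{equation}\label{eq:member}
x_1^{a_1}\cdots x_n^{a_n}\in\p_Q^e
\quad\Longleftrightarrow\quad
\sum_{i\notin Q}a_i\ge e.
\end{equation}
Write $H=G^c$, and let $\cQ(H)$ be its set of maximal cliques. Their complements are the minimal vertex covers of $G$, so
\begin{equation}\label{eq:symbolic}
I(G)^{(s)}=\bigcap_{Q\in\cQ(H)}\p_Q^s.
\end{equation}

The lower bound holds for every graph. We include the argument of \cite[Lemma~2.1]{AN}.

\begin{lemma}\label{lem:lower}
For each edge $\{u,v\}$ of $G$ and each $s\ge1$, the monomial $x_u^sx_v^s$ is a minimal generator of $I(G)^{(s)}$. In particular, $\reg I(G)^{(s)}\ge2s$.
\end{lemma}

\begin{proof}
No clique of $H$ contains both $u$ and $v$, so $x_u^sx_v^s$ lies in every term of \eqref{eq:symbolic}. A maximal clique $Q$ containing $v$ omits $u$, and therefore $x_u^{s-1}x_v^s\notin\p_Q^s$. By symmetry, $x_u^sx_v^{s-1}\notin I(G)^{(s)}$ as well.
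\end{proof}

For the upper bound we need two standard facts. First, let $J$ be a homogeneous ideal and $x$ a variable. The exact sequence
\[
0\longrightarrow\bigl(S/(J:x)\bigr)(-1)\xrightarrow{\ x\ }S/J\longrightarrow S/(J,x)\longrightarrow0
\]
gives, by \cite[Corollary~20.19]{EisenbudCA},
\begin{equation}\label{eq:ses}
\reg S/J\le\max\bigl\{\reg S/(J:x)+1,\ \reg S/(J,x)\bigr\}.
\end{equation}
The regularity of $S/(J,x)$ is the same over $S$ and over $S/(x)$ \cite[Corollary~4.6]{EisenbudGS}. Second, $S/\p_Q^e$ is a polynomial ring over an Artinian graded algebra that vanishes in degrees $\ge e$. Hence, by \cite[Corollary~4.4]{EisenbudGS},
\begin{equation}\label{eq:prime}
\reg S/\p_Q^e\le e-1.
\end{equation}

\section{Co-chordal graphs and clique trees}\label{sec:trees}

A set of nodes of a tree is \emph{connected} if it is empty or induces a subtree. The intersection of two connected sets is connected. Deleting an edge $pq$ splits the tree into two components, the \emph{side of $p$} and the \emph{side of $q$}. A connected set that meets both sides contains both $p$ and $q$.

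A \emph{clique tree} of $H$ is a tree with node set $\cQ(H)$ in which, for each vertex $i$ of $H$, the cliques containing $i$ form a connected set. Every connected chordal graph has a clique tree \cite{BlairPeyton,Gavril}. So does every chordal graph, since clique trees of the components can be joined arbitrarily into one tree.

In the induction, the sets attached to the nodes need not be distinct or maximal. We therefore state it for any tree with the same connectivity property.

\begin{theorem}\label{thm:bound}
Let $T$ be a finite tree. To each node $t$ attach a set $Q_t\subseteq[n]$ and an integer $e_t\ge0$, in such a way that all the sets
\[
T_i=\{t:i\in Q_t\}\quad(i\in[n]),
\qquad
L_k=\{t:e_t\ge k\}\quad(k\ge1)
\]
are connected. Let $b$ be an integer such that $e_t\le b$ for all $t$ and $e_t+e_u\le b$ for all $t\ne u$. Then the ideal $J=\bigcap_t\p_{Q_t}^{e_t}$ satisfies
\[
\reg S/J\le b-1.
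\]
\end{theorem}

\begin{proof}
We use induction on $n+|V(T)|+b$. If all exponents are zero, then $S/J=0$. If $T$ has only one node, then \eqref{eq:prime} applies. So assume that $T$ has at least two nodes and that the largest exponent is positive.

The nodes with largest exponent form a subtree $X$. If $X$ has more than one node, let $q$ be a leaf of $X$ and let $p$ be its neighbor in $X$. If $X$ is a single node $p$, let $q$ be any neighbor of $p$ in $T$. In both cases $pq$ is an edge and $e_p$ is the largest exponent. Moreover, $X\setminus\{q\}$ is connected and contains $p$, so it lies on the side of $p$.

\smallskip
\noindent\emph{Case 1: $Q_q\subseteq Q_p$.}
Since also $e_q\le e_p$, we have $\p_{Q_p}^{e_p}\subseteq\p_{Q_q}^{e_q}$, so the term at $q$ can be dropped from $J$. Contract the edge $pq$ and attach $Q_p$ and $e_p$ to the merged node. Any of the sets $T_i$ and $L_k$ that contains $q$ also contains $p$. The corresponding sets in the smaller tree are therefore the images of the old ones, and are connected. The ideal $J$ is unchanged and $b$ still satisfies the hypothesis, so induction applies.

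\smallskip
\noindent\emph{Case 2: there is an element $i\in Q_q\setminus Q_p$.}
Then $T_i$ contains $q$ but not $p$, so it lies on the side of $q$. We bound the two terms of \eqref{eq:ses} for $x=x_i$.

By \eqref{eq:member}, the image of $J$ in $S/(x_i)=\kk[x_j:j\ne i]$ is the ideal defined by the same tree, the same exponents, and the sets $Q_t\setminus\{i\}$. There is one variable fewer, so induction gives
\[
\reg S/(J,x_i)\le b-1.
\]

Again by \eqref{eq:member},
\[
J:x_i=\bigcap_t\p_{Q_t}^{f_t},
\qquad\text{where}\quad
f_t=
\begin{cases}
e_t,&t\in T_i,\\
\max\{e_t-1,0\},&t\notin T_i.
\end{cases}
\]
We check that the exponents $f_t$ satisfy the hypotheses with $b-1$ in place of $b$. For $k\ge1$,
\[
\{t:f_t\ge k\}=L_{k+1}\cup(L_k\cap T_i)
\]
is a union of two connected sets. Suppose that both are nonempty. Then $p\in L_{k+1}\subseteq L_k$, because $e_p$ is the largest exponent. As $L_k$ meets $T_i$, it meets both sides, so $q\in L_k\cap T_i$. Thus the edge $pq$ joins the two sets, and their union is connected.

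Next, $f_t\le e_p-1$ for every $t\ne q$. This is clear if $t\notin X$, and if $t\in X\setminus\{q\}$, then $t$ lies on the side of $p$ and hence outside $T_i$. Any two distinct nodes can be named $t$ and $u$ so that $t\ne q$ and $u\ne p$, and then
\[
f_t+f_u\le(e_p-1)+e_u\le b-1.
\]
Since $T$ has at least two nodes, this also bounds each single $f_t$ by $b-1$. Induction now gives
\[
\reg S/(J:x_i)\le b-2,
\]
and \eqref{eq:ses} yields $\reg S/J\le b-1$.
\end{proof}

\begin{example}
The connectedness of the sets $L_k$ cannot be dropped. Let $H$ be the $3$-sun, whose clique tree is the star with center $\{1,2,3\}$ and leaves $\{1,2,4\}$, $\{2,3,5\}$, $\{1,3,6\}$. Exponent $1$ at the center and exponent $2$ at the leaves give
\[
J=(x_4,x_5,x_6)\cap(x_3,x_5,x_6)^2\cap(x_1,x_4,x_6)^2\cap(x_2,x_4,x_5)^2.
\]
By \eqref{eq:member}, the monomial $x_1x_2x_3^2x_4$ is a minimal generator of $J$. Hence $\reg J\ge5$, although any two exponents have sum at most $4$.
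\end{example}

\section{Proof of the main theorem and consequences}\label{sec:proof}

Recall that $\reg J=\reg S/J+1$ for every nonzero proper homogeneous ideal $J$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:bound} to a clique tree of $H=G^c$, with $e_t=s$ at every node and $b=2s$. Each $L_k$ is the whole tree or is empty, and $J=I(G)^{(s)}$ by \eqref{eq:symbolic}. Thus $\reg S/I(G)^{(s)}\le2s-1$, that is, $\reg I(G)^{(s)}\le2s$. Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

As observed in \cite{AN}, it follows that the regularity of $I(G)^{(s)}$ is attained by a minimal generator and, by \cite{HHZ}, that it equals $\reg I(G)^s$. For unequal exponents it remains only to exhibit a generator of the right degree.

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Write $Q_t$ and $e_t$ for the clique and the exponent at a node $t$, and put $J=\bigcap_t\p_{Q_t}^{e_t}$. The tree has at least two nodes because $G$ has an edge. Theorem~\ref{thm:bound} with $b=e'+e''$ gives $\reg J\le e'+e''$.

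Choose a node $p$ with $e_p=e'$. The connected set $L_{e''}$ contains $p$ and at least one other node, so $p$ has a neighbor $q$ with $e_q=e''$. Distinct maximal cliques are incomparable, so there are vertices $u\in Q_p\setminus Q_q$ and $v\in Q_q\setminus Q_p$. The set $T_u$ lies on the side of $p$, and $T_v$ lies on the side of $q$. Put $m=x_v^{e'}x_u^{e''}$. For $t$ on the side of $p$ we have $v\notin Q_t$ and $e_t\le e'$. For $t$ on the side of $q$ we have $u\notin Q_t$ and $e_t\le e''$. Hence $m\in J$. Since $u\in Q_p$ and $v\in Q_q$, we also have $m/x_v\notin\p_{Q_p}^{e'}$ and $m/x_u\notin\p_{Q_q}^{e''}$. Therefore $m$ is a minimal generator of $J$, and $\reg J\ge e'+e''$.
\end{proof}

\end{document}
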